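\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Critical order Hardy-H\'enon equations]{A short proof of the Liouville
theorem for critical order Hardy-H\'enon equations in $\R^{n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page proof of the theorem of Chen, Dai and Qin that
\[
(-\Delta)^{\frac n2}u=\frac{u^{p}}{|x|^{a}}\qquad\text{in }\R^{n},
\]
with $n$ even, $a<n$ and $p>1$, has no nontrivial nonnegative classical solution.
The equation is tested against one explicit function of $\ln|x|$, which vanishes
near the origin and near infinity. This removes the super poly-harmonic properties
from the original proof, and the removable singularity lemma and H\"older's
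inequality from the later proof of Ng\^o and Ye. The argument applies to
inequalities and to sign-changing solutions, and at the origin it asks only for
boundedness (Theorem \ref{main}). It also extends to super-critical order
(Theorem \ref{super}).
\end{abstract}

\maketitle
{\small\noindent{\bf Keywords:} Hardy-H\'enon equations, critical order, Liouville
theorems, test functions, logarithmic cut-off.}

\section{Introduction}

The subject of this note is the Liouville property of the equation
\begin{equation}\label{eq}
(-\Delta)^{\frac n2}u(x)=\frac{u^{p}(x)}{|x|^{a}},\qquad u(x)\geq0,\qquad x\in\R^{n},
\end{equation}
where $n\geq4$ is even, $-\infty<a<n$ and $1<p<+\infty$. As in \cite{CDQ}, a
solution belongs to $C^{n}(\R^{n})$ when $a\leq0$. When $0<a<n$, it belongs to
$C^{n}(\R^{n}\setminus\{0\})\cap C^{n-2}(\R^{n})$ and satisfies the equation for
$x\neq0$.

Equation \eqref{eq} is a member of the Hardy-H\'enon family
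\begin{equation}\label{family}
(-\Delta)^{m}u(x)=\frac{u^{p}(x)}{|x|^{a}},
\end{equation}
whose order is called sub-critical, critical or super-critical according as
$2m<n$, $2m=n$ or $2m>n$. We recall the work closest to ours.
\medskip

{\em (i) Sub-critical order}
\smallskip

For $a=0$ and $1<p<\frac{n+2m}{n-2m}$, the absence of positive solutions is due to
Gidas and Spruck \cite{GS} when $m=1$, to Lin \cite{Lin} when $m=2$, and to Wei and
Xu \cite{WX} for general $m$. For the weighted equation, see \cite{DQ,NY}. In the
smaller range $1<p\leq\frac{n-a}{n-2m}$, the test function method of Mitidieri and
Pohozaev \cite{MP} is available, and it also covers inequalities.
\medskip

{\em (ii) Critical order}
\smallskip

Here there is no upper restriction on $p$. Chen, Dai and Qin proved the following
result, on which they based a priori estimates and an existence theorem for Navier
problems.

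\begin{thmA}[{\cite[Theorem 1.1]{CDQ}}]
Let $u$ be a solution of \eqref{eq}. If $a\leq2+2p$, or if $u(x)=o(|x|^{2})$ as
$|x|\to+\infty$, then $u\equiv0$.
\end{thmA}

Their proof first shows that $(-\Delta)^{i}u\geq0$ for $1\leq i\leq\frac n2-1$, by
repeated spherical averaging and an iteration. It then reaches a contradiction,
through iterated Riesz potentials if $a<2$ and through radial estimates if
$a\geq2$. A route of the same kind is taken in the recent work of Le \cite{Le} on
systems with $a\leq0$.

The simplest proof we know of is that of Ng\^o and Ye \cite[Proposition 1.2]{NY}.
They dispense with both alternative hypotheses of Theorem A and require only
continuity at the origin. Their argument has two stages.
\begin{itemize}
\item[(a)] Cut-off functions shrinking to the origin are used to show that $u$
solves the equation on all of $\R^{n}$ in the sense of distributions
\cite[Lemma 4.4]{NY}. This stage is needed when $a>0$.
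\item[(b)] A second family of cut-off functions, expanding to infinity, and
H\"older's inequality give
$\int_{B_{R}}|x|^{-a}u^{p}\,dx\leq CR^{-\frac{n-a}{p-1}}$
\cite[Lemma 2.1]{NY}. One then lets $R\to+\infty$.
\end{itemize}

We replace both stages by a single integration by parts on an annulus. The
statement obtained in this way is the following.

\begin{thm}\label{main}
Let $n\geq2$ be even, $-\infty<a\leq n$ and $1<p<+\infty$. Suppose that a
real-valued function $u\in C^{n}(\R^{n}\setminus\{0\})$ satisfies
\begin{equation}\label{ineq}
(-\Delta)^{\frac n2}u(x)\geq\frac{|u(x)|^{p}}{|x|^{a}}
\qquad\text{in }\R^{n}\setminus\{0\}.
\end{equation}
If $u$ is bounded near the origin, then $u\equiv0$ in $\R^{n}\setminus\{0\}$.
\end{thm}

Every solution of \eqref{eq} satisfies \eqref{ineq} and is continuous at the
origin. Hence Theorem \ref{main} contains Theorem A in full, as well as
\cite[Proposition 1.2]{NY}. The applications to Navier problems in \cite{CDQ} are
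not reconsidered here.

\begin{rem}
Neither $a\leq n$ nor the condition at the origin can be dropped. Put
$\gamma=\frac{a-n}{p-1}$ and suppose that $\gamma\notin\{0,\pm2,\dots,\pm(n-2)\}$.
By \eqref{poly} below, $c|x|^{\gamma}$ gives equality in \eqref{ineq} for a suitable
real $c\neq0$. This function is unbounded near the origin if $a<n$, and bounded
there if $a>n$. Boundedness can, however, be weakened to
$u(x)=o(\ln\frac1{|x|})$; see Remark \ref{log}.
\end{rem}

The same cut-off function handles super-critical order.

\begin{thm}\label{super}
Let $n\geq2$, let $m>\frac n2$ be an integer, and let $-\infty<a\leq2m$ and
$1<p<+\infty$. Suppose that a real-valued function
$u\in C^{2m}(\R^{n}\setminus\{0\})$ satisfies
\begin{equation}\label{ineq-sc}
(-\Delta)^{m}u(x)\geq\frac{|u(x)|^{p}}{|x|^{a}}\qquad\text{in }\R^{n}\setminus\{0\}.
\end{equation}
Then $u\equiv0$ in $\R^{n}\setminus\{0\}$ in each of the following cases:
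\begin{itemize}
\item[i)] $n$ is even and $u$ is bounded near the origin;
\item[ii)] $n$ is odd and $u$ extends to a function differentiable at the origin.
\end{itemize}
\end{thm}

\begin{rem}
Theorem \ref{super} contains \cite[Theorem 1.7]{CDQ}, which assumes $u\geq0$,
$a<n$, $u\in C^{2m-2}(\R^{n})$ and one of the two alternatives in Theorem A. For
comparison, the removable singularity lemma \cite[Lemma 4.4]{NY} applies in this
range when $a<n$ and $u$ is of class $C^{2m-n}$ at the origin.
\end{rem}

The proof of Theorem \ref{main} exploits the fact that the fundamental solution of
$(-\Delta)^{\frac n2}$ is logarithmic. Away from the origin the operator annihilates
both $1$ and $\ln|x|$, so on a function of $\ln|x|$ it produces only derivatives of
order at least two. A cut-off spread over the annulus $|\ln|x||\leq T$ therefore
gains a factor $T^{-2}$, while this annulus has measure only of order $T$ with
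respect to $|x|^{-n}dx$. The gain disposes of the origin and of infinity at the same
time. It also makes the constant in front of the nonlinear term small, so that the
trivial bound $s\leq1+s^{p}$ is enough to absorb that term.

The devices involved are classical. Testing with a high power of a cut-off function
and absorbing the error in the nonlinearity goes back at least to Baras and Pierre
\cite{BP}, and was developed systematically in \cite{MP}. The logarithmic cut-off is
the usual tool for showing that the plane is parabolic and that its points have zero
capacity. Mitidieri and Pohozaev use test functions built on $\ln|x|$ for
critically singular weights, and the endpoint $a=2m$ is theirs, with no condition
at the origin (see \cite[Theorem 9.1]{MP} and the discussion in \cite{NY}). Our
contribution is the observation that in critical order one such function settles
the whole range $a\leq n$, with no extension of the equation across the origin.

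Section 2 contains the proof of Theorem \ref{main}, and Section 3 that of Theorem
\ref{super}. Neither proof relies on any result from the literature.

\section{Proof of Theorem \ref{main}}

Below, $C$ stands for positive constants depending only on $n$ and $p$, and
$\omega$ is the area of the unit sphere in $\R^{n}$. Fix an integer
$k\geq\frac{np}{p-1}$. For $T\geq1$, set
\begin{equation}\label{zeta}
\eta(s):=(1-s^{2})_{+}^{k},\qquad \zeta_{T}(x):=\eta\Big(\frac{\ln|x|}{T}\Big).
\end{equation}
Since $k>n$, the function $\zeta_{T}$ is of class $C^{n}$. Its support is the
annulus $A_{T}:=\{e^{-T}\leq|x|\leq e^{T}\}$. It takes values in $[0,1]$ and is
nondecreasing in $T$.

\begin{lem}\label{test}
For $T\geq1$ and $x\neq0$, we have
$\big|\Delta^{\frac n2}\zeta_{T}\big|\leq CT^{-2}|x|^{-n}\zeta_{T}^{1/p}$.
\end{lem}

\begin{proof}
Write $t=\ln|x|$ and $D=\frac{d}{dt}$. In polar coordinates,
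\begin{equation}\label{polar}
\Delta\big(|x|^{\beta}g(t)\big)=|x|^{\beta-2}(D+\beta)(D+\beta+n-2)g(t).
\end{equation}
Using this for $\beta=0,-2,\dots,2-n$ in turn, we get
\begin{equation}\label{poly}
\Delta^{\frac n2}\big(g(t)\big)
=|x|^{-n}\,D^{2}\prod_{j=1}^{\frac n2-1}\big(D^{2}-4j^{2}\big)\,g(t).
\end{equation}
Only derivatives of orders $2\leq i\leq n$ occur on the right. For these $i$, we
have $|\eta^{(i)}(s)|\leq C(1-s^{2})_{+}^{k-n}\leq C\eta(s)^{1/p}$, because
$k-n\geq k/p$. Thus $g(t)=\eta(t/T)$ satisfies $|g^{(i)}|\leq CT^{-2}g^{1/p}$, and
the lemma follows.
\end{proof}

Now let $u$ be as in Theorem \ref{main}, and put $M:=1+\sup_{0<|x|\leq1}|u(x)|$.
Then
\begin{equation}\label{point}
|u|\,\zeta_{T}^{1/p}\leq M+|x|^{n-a}|u|^{p}\zeta_{T}\qquad\text{in }A_{T}.
\end{equation}
For $|x|\leq1$ this is clear. For $|x|\geq1$ it follows from $s\leq1+s^{p}$
($s\geq0$) and $|x|^{n-a}\geq1$.

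Multiply \eqref{ineq} by $\zeta_{T}$ and integrate by parts. All integrals are
finite and there are no boundary terms, since $\zeta_{T}$ has compact support in
$\R^{n}\setminus\{0\}$. By Lemma \ref{test}, \eqref{point} and
$\int_{A_{T}}|x|^{-n}dx=2\omega T$,
\begin{equation}\label{chain}
\begin{split}
I(T):=\int_{A_{T}}\frac{|u|^{p}}{|x|^{a}}\,\zeta_{T}\,dx
&\leq\int_{A_{T}}u\,(-\Delta)^{\frac n2}\zeta_{T}\,dx\\
&\leq\frac{C}{T^{2}}\int_{A_{T}}|u|\,\zeta_{T}^{1/p}\,\frac{dx}{|x|^{n}}
\leq\frac{C}{T^{2}}\big(2\omega MT+I(T)\big).
\end{split}
\end{equation}
For $T^{2}\geq2C$, this gives $I(T)\leq4C\omega M/T$, so $I(T)\to0$ as
$T\to+\infty$. But $I$ is nonnegative and nondecreasing. Hence $I\equiv0$, which
means that $u\equiv0$ in $\R^{n}\setminus\{0\}$. Theorem \ref{main} is proved, and
with it Theorem A. \qed

\begin{rem}\label{log}
One may take $M=1+\max_{e^{-T}\leq|x|\leq1}|u(x)|$ in \eqref{point}, and all that is
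needed is $M/T\to0$. So Theorem \ref{main} remains true if
$u(x)=o(\ln\frac{1}{|x|})$ as $x\to0$. In general, $o$ cannot be replaced by $O$.
Indeed, by the standard identity
$(-\Delta)^{\frac n2}\ln\frac{2}{1+|x|^{2}}=(n-1)!\big(\frac{2}{1+|x|^{2}}\big)^{n}$,
the function $u=\varepsilon\ln\frac{|x|^{2}}{1+|x|^{2}}$ satisfies \eqref{ineq} when
$a<0$, $a+2p\geq2n$ and $\varepsilon>0$ is small.
\end{rem}

\section{Proof of Theorem \ref{super}}

In this section, $C$ may also depend on $m$. We keep the definition \eqref{zeta},
now with an integer $k\geq\frac{2mp}{p-1}$, so that $\eta\in C^{2m}(\R)$ and
$|\eta^{(i)}|\leq C\eta^{1/p}$ for $0\leq i\leq2m$. Iterating \eqref{polar} gives
$\Delta^{m}\big(|x|^{\beta}g(t)\big)=|x|^{\beta-2m}P_{\beta}(D)g(t)$, where
\begin{equation}\label{P}
P_{\beta}(\lambda):=\prod_{j=0}^{m-1}(\lambda+\beta-2j)(\lambda+\beta+n-2-2j).
\end{equation}
With $\beta$ to be chosen, we test \eqref{ineq-sc} against
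$\varphi_{T}:=|x|^{\beta}\zeta_{T}$ and obtain
\begin{equation}\label{J}
J(T):=\int_{A_{T}}|x|^{\beta-a}|u|^{p}\zeta_{T}\,dx
\leq\int_{A_{T}}u\,(-\Delta)^{m}\varphi_{T}\,dx.
\end{equation}
As before, $J$ is finite, nonnegative and nondecreasing, so it suffices to prove
that $J(T)\to0$ as $T\to+\infty$.
\medskip

\emph{Case i) $n$ is even.} Take $\beta=2m-n$. At $\lambda=0$, the first factor in
\eqref{P} vanishes for $j=m-\frac n2$, and the second for $j=m-1$. Thus
$\lambda^{2}$ divides $P_{\beta}$, and
\[
|\Delta^{m}\varphi_{T}|\leq CT^{-2}|x|^{-n}\zeta_{T}^{1/p}.
\]
Since $a\leq2m$, inequality \eqref{point} holds with $|x|^{2m-a}$ in place of
$|x|^{n-a}$. As in \eqref{chain}, it follows that
$J(T)\leq CT^{-2}\big(2\omega MT+J(T)\big)$, and so $J(T)\to0$.
\medskip

\emph{Case ii) $n$ is odd.} Take $\beta=2m-n-1$, an even integer between $0$ and
$2m-2$. Then $P_{\beta}(0)=0$, and therefore
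\begin{equation}\label{odd}
|\Delta^{m}\varphi_{T}|\leq CT^{-1}|x|^{-n-1}\zeta_{T}^{1/p}.
\end{equation}
The function $\Delta^{m}\varphi_{T}$ is even and has integral zero. So in the last
integral of \eqref{J} we may replace $u$ by
\[
v(x):=\tfrac12\big(u(x)+u(-x)\big)-u(0).
\]
Differentiability of $u$ at the origin gives $v(x)=o(|x|)$ as $x\to0$, whence
\begin{equation}\label{inner}
\int_{e^{-T}\leq|x|\leq1}\frac{|v|}{|x|^{n+1}}\,dx=o(T)\qquad\text{as }T\to+\infty.
\end{equation}
For $|x|\geq1$, we use the evenness of $\zeta_{T}$, the bound $s\leq1+s^{p}$ and the
fact that $\beta-a\geq-n-1$. These give
\begin{equation}\label{outer}
\int_{|x|\geq1}\frac{|v|\,\zeta_{T}^{1/p}}{|x|^{n+1}}\,dx
\leq\int_{|x|\geq1}\frac{|u(0)|+1+|u|^{p}\zeta_{T}}{|x|^{n+1}}\,dx
\leq\omega\big(|u(0)|+1\big)+J(T).
\end{equation}
From \eqref{J}--\eqref{outer} we get $J(T)\leq o(1)+CT^{-1}J(T)$, and again
$J(T)\to0$. Both cases of Theorem \ref{super} are now established. \qed

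\end{document}
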